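\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\R}{\mathbb{R}}

\title{Truthful Online Scheduling with Commitments:\\ The Exact Slackness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online mechanisms that preemptively schedule jobs with private values, sizes, arrival times and deadlines on $C$ identical servers. Each job's window is at least $s$ times its size. A mechanism is $\beta$-responsive if it accepts or rejects each job, and fixes its payment, at least $\beta$ job sizes before the deadline. Azar et al.\ (EC 2015) gave a truthful, $\beta$-responsive, constant-competitive mechanism for sufficiently large $s$.

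We determine exactly how large $s$ must be. For $\beta>0$, a deterministic truthful $\beta$-responsive mechanism with bounded competitive ratio exists if and only if $s^{C-1}(s-1)>\beta^C$. Otherwise even non-truthful deterministic schedulers fail. At distance $\eps$ above the threshold, for fixed $\beta$ and $C$, our ratio is $O(1/\eps)$. This is optimal for one server, and optimal up to a logarithmic factor for any number of servers. As $s$ grows we obtain a ratio tending to $2$, compared with the earlier $94.248$. Our mechanisms also commit within a constant fraction of each job's window, which answers an open question of Azar et al.
\end{abstract}

\section{Introduction}

A cloud provider that sells deadline guarantees must choose which requests to serve before it knows future demand. It learns what a request is worth only from the customer who submits it. That customer, in turn, needs an answer while there is still time to go elsewhere. This paper asks how much room the deadlines must leave for a provider to meet these demands together.

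We use the model of Azar, Kalp-Shaltiel, Lucier, Menache, Naor and Yaniv~\cite{AKLMNY}. Job $j$ has a value $v_j$, a size $D_j$, an arrival time $a_j$ and a deadline $d_j$. Jobs run preemptively on $C$ identical servers, and the provider collects the values of the jobs that finish on time. No bounded competitive ratio is possible when deadlines may be tight~\cite{CI98,KS94}. Following~\cite{LMNY13}, we therefore assume \emph{slackness} $s$: every job satisfies $d_j-a_j\ge sD_j$.

\paragraph{Truthfulness.}
All four parameters of a job are private. Its owner may announce any value, and may delay the arrival, advance the deadline or overstate the size. Honest reporting should be a dominant strategy.

\paragraph{Commitments.}
To \emph{decide} a job is either to reject it, or to guarantee its completion and name its payment. Both of the following requirements were proposed in~\cite{AKLMNY}.

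\begin{definition}
A mechanism is \emph{$\beta$-responsive} if it decides every job $j$ by time $d_j-\beta D_j$. It is \emph{$\omega$-prompt} if it decides every job $j$ by time $d_j-\omega(d_j-a_j)$.
\end{definition}

Under slackness $s$, an $\omega$-prompt mechanism is $(\omega s)$-responsive. The main theorem of~\cite{AKLMNY} gives a truthful, $\beta$-responsive, constant-competitive mechanism when $s>139.872$ and $s\ge 69.936\,\beta$. Its guarantee tends to $94.248$ as $s$ grows. On one server the conditions are $s>12$ and $s\ge6\beta$, and the limit is $9$. That mechanism is not $\omega$-prompt for any constant $\omega>0$. Whether full truthfulness is compatible with promptness was left open.

\subsection{Our Results}

For $\beta>0$, let $s^*=s^*(\beta,C)$ be the unique root greater than $1$ of
\[
s^{C-1}(s-1)=\beta^C .
\]
It equals $\beta+1$ for one server, and it decreases to $\max\{1,\beta\}$ as $C$ grows. For $\beta=1$ and two servers it is the golden ratio.

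\begin{theorem}[Main Theorem]\label{thm:main}
Fix $\beta>0$ and $C\ge1$.
\begin{enumerate}
\item If $s\le s^*$, no deterministic $\beta$-responsive scheduler has a bounded competitive ratio, even if incentives are ignored.
\item If $s>s^*$, there is a deterministic truthful $\beta$-responsive mechanism with a bounded competitive ratio. For $s=s^*+\eps$ and $\eps\to0$, the ratio is $O(1/\eps)$.
\item As $\eps\to0$, every deterministic $\beta$-responsive scheduler for slackness $s^*+\eps$ has ratio $\Omega\big(1/(\eps\log(1/\eps))\big)$. For $C=1$ it has ratio $\Omega(1/\eps)$.
\end{enumerate}
\end{theorem}

Truthfulness thus requires no additional slackness. Neither does promptness, since the positive part follows from the next theorem with $\omega=\beta/s$. This theorem answers the question of~\cite{AKLMNY}. Its hidden constant, and those of the two theorems after it, are absolute.

\begin{theorem}\label{thm:prompt}
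Let $\omega\in[0,1)$, suppose that $s(1-\omega^C)>1$, and put $\eps=\min\{1,\,s(1-\omega^C)-1\}$. There is a deterministic truthful $\omega$-prompt mechanism with competitive ratio
\[
O\left(\frac{\min\{C,\ \log(2/\eps)\}}{(1-\omega)\,\eps}\right).
\]
\end{theorem}

In particular, slackness $s\ge2\beta+2$ gives a $\beta$-responsive mechanism whose ratio is independent of $\beta$ and $C$. The theorem is also new without commitments. For $\omega=0$ and $s=1+\eps$, the truthful mechanism of~\cite{AKLMNY} has a guarantee of $O(1/\eps^3)$. Ours is $O(\log(2/\eps)/\eps)$ in general, and the optimal $O(1/\eps)$ on one server.

For large slackness we obtain a sharper bound.

\begin{theorem}\label{thm:large}
Let $\omega\in[0,1)$ and $z=(1-\omega)s\ge100$. For every $C$ there is a deterministic truthful $\omega$-prompt mechanism with competitive ratio at most
\[
1+\frac{1+O(z^{-1/3})}{1-\omega}.
\]
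\end{theorem}

For fixed $\beta$ and $\omega=\beta/s$, this tends to $2$ as $s\to\infty$. For $\omega=1/2$ it tends to $3$, whereas the \emph{non-truthful} $(s/2)$-responsive scheduler of~\cite{AKLMNY} has a guarantee tending to $5$.

These mechanisms may work on a job before deciding it. A variant has the \emph{no-early-processing} property of~\cite{AKLMNY}, meaning that it works only on jobs it has already accepted.

\begin{theorem}\label{thm:nep}
Let $\omega\in(0,1)$, suppose that $s\omega(1-\omega^C)>1$, and put $\eps=\min\{1,\,s\omega(1-\omega^C)-1\}$. There is a deterministic truthful $\omega$-prompt mechanism with no early processing whose competitive ratio is $O(Cs/\eps)$.
\end{theorem}

On one server this covers every $s>4$, and no such scheduler has a bounded ratio for $s<4$~\cite{AKLMNY}.

The construction has two steps. First, we choose the accepted jobs by simulating one fast server under a fixed priority order (Section~\ref{sec:sim}). To remove the incentive to arrive late, we accept a job only if it would also have found room under every earlier arrival time. Second, we show that $C$ real servers can follow a single server of speed $1+q+\dots+q^{C-1}$ online, for any $q\in(0,1)$. Each job is delayed by at most about $q/(1-q^C)$ times its size (Section~\ref{sec:commit}). This trade-off between speed and delay is what produces the threshold.

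\subsection{Related Work}

Lucier et al.~\cite{LMNY13} gave a non-committed, non-truthful scheduler with ratio $O(1/\eps^2)$ for $s=1+\eps$ and $2+o(1)$ for large $s$. Eberle~\cite{E24} improved the first bound to $O(1/\eps)$, also without commitments or incentives. She observed that a single density threshold cannot achieve this, and our priority order likewise uses a second criterion. A lower bound of $\Omega(1/\eps)$ on one server is due to Chen et al.~\cite{CEMSS20}.

For committed scheduling with arbitrary values, Chen et al.~\cite{CEMSS20} ruled out a bounded ratio on one server when $\beta>1$ and $s<\beta+1$. Our impossibility result extends theirs to all $\beta>0$, to all $C$, and to the threshold itself. It builds on the sequence of increasingly valuable jobs with a common deadline used in~\cite{AKLMNY}. With unit values, commitment is possible under much weaker conditions~\cite{CEMSS20,EMS23}. With values equal to sizes, Schwiegelshohn and Schwiegelshohn~\cite{SS19} commit on arrival, and the quantity $(1-1/s)^{1/C}$ already governs their bounds. None of these positive results addresses incentives.

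Truthful online scheduling goes back to Porter~\cite{P04} and Hajiaghayi et al.~\cite{HKMP05}, whose monotonicity criterion we use. We take three ideas from~\cite{AKLMNY,LMNY13}: admission through a simulator, value-density classes, and refusing to start a job that has too little time left.

\section{Preliminaries}

\subsection{Scheduling Model}

An instance is a finite set of jobs. Job $j$ has type $\tau_j=\langle v_j,D_j,a_j,d_j\rangle$, where $v_j,D_j>0$ and $d_j-a_j\ge sD_j$. The scheduler knows $s$ and learns $\tau_j$ at time $a_j$. A server runs at most one job at a time, and a job runs on at most one server at a time. Preemption and migration are free. A job is completed if it receives $D_j$ units of processing in $[a_j,d_j]$, and a rejected job yields nothing.

We write $\ALG$ and $\OPT$ for the values obtained online and by an optimal offline schedule. The competitive ratio is the supremum of $\OPT/\ALG$. Time ranges over $\R$, and $|X|$ is the length of a set $X\subseteq\R$.

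\subsection{Mechanisms and Incentives}

Utilities are quasilinear. As in~\cite{AKLMNY}, a user may report any value, a later arrival, an earlier deadline or a larger size. Reports that violate the slackness condition are rejected. Type $\tau$ \emph{dominates} type $\tau'$ if
\[
v\ge v',\qquad D\le D',\qquad a\le a',\qquad d\ge d'.
\]
An acceptance rule is \emph{monotone} if an accepted job stays accepted when its type is replaced by a dominating one. The \emph{critical value} of a job is the infimum of the values with which it would be accepted, all other data being fixed.

\begin{lemma}[see \cite{HKMP05}]\label{lem:truth}
A mechanism is truthful if it has a monotone acceptance rule, completes every accepted job, charges each accepted job its critical value, and charges the other jobs nothing.
\end{lemma}

\begin{proof}
Let $\pi$ be the critical value for the true size and window. A permitted misreport cannot lower the critical value, so it gives utility at most $\max\{0,v-\pi\}$. The true report gives exactly this utility.
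\end{proof}

\subsection{Coverings and Polymatroids}

Our competitive analysis uses the following standard covering bounds.

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item[(a)] Let $\nu$ be a finite measure on $\R$ and let $c>0$. The union of all intervals $I$ with $\nu(I)\ge c|I|>0$ has length at most $2\nu(\R)/c$.
\item[(b)] Let $\delta\in[0,1)$ and $\alpha\in(0,1]$. Take finitely many intervals $I$ with $|I\setminus T|\le\delta|I|$, and stretch each by the factor $1/\alpha$, keeping its left endpoint. The stretched intervals have a union of length at most $\frac1\alpha\cdot\frac{1+\delta}{1-\delta}\,|T|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among three intervals with a common point, one lies in the union of the other two. So a finite family has a subfamily with the same union that covers no point more than twice. This gives (a) for finite families. In general, the interiors cover all but countably many points of the union, and each compact subset of what they cover has a finite subcover.

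For (b), let $U$ be the union before stretching. Summing over such a subfamily,
\[
|U\setminus T|\le\frac{\delta}{1-\delta}\sum_I|I\cap T|\le\frac{2\delta}{1-\delta}|T|.
\]
Hence $|U|\le\frac{1+\delta}{1-\delta}|T|$. The stretch of each $I$ lies in the stretch of the component of $U$ containing it.
\end{proof}

For a set function $F$ on a finite ground set, let $P(F)$ be the set of vectors $r\ge0$ with $\sum_{j\in A}r_j\le F(A)$ for all sets $A$.

\begin{theorem}[Polymatroid sums, {\cite[Chapter 44]{Sch03}}]\label{thm:sum}
If $F$ and $G$ are nondecreasing and submodular, and $F(\emptyset)=G(\emptyset)=0$, then $P(F+G)=P(F)+P(G)$.
\end{theorem}

\section{Truthful Admission on a Simulator}\label{sec:sim}

The simulator is one virtual server of speed $V$. Its other parameters are $\alpha\in(0,1]$ and $\sigma>\mu>1$, and we require
\begin{equation}\label{eq:slack}
\alpha sV\ge\sigma .
\end{equation}
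Job $j$ needs $p_j=D_j/V$ time units on the simulator. It is decided at time $c_j=a_j+\alpha(d_j-a_j)$. Its \emph{test intervals} are
\[
I_j(a)=\big[a,\ a+\alpha(d_j-a)\big),\qquad a\le a_j .
\]
Each test interval ends by time $c_j$ and has length at least $\alpha(d_j-a_j)\ge\sigma p_j$.

Each job has a \emph{level} in a totally ordered set. The level is a function of the job's type, and it must not decrease when the type is replaced by a dominating one. We specify two such functions below. Priority goes to the higher level, then to the earlier arrival, and then follows a fixed order of the jobs' identities.

\paragraph{The admission rule.}
We define the simulated schedule one job at a time, in decreasing order of priority. Let $B_j$ be the set of times at which the simulator runs a job of higher priority than $j$. It is a finite union of intervals of the form $[x,y)$. Let $t_j$ be the first time in $[a_j,\infty)\setminus B_j$.
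\begin{enumerate}
\item \textbf{Start test.} Job $j$ is \emph{started} if
\[
\big|I_j(a)\setminus\big(B_j\cap(-\infty,t_j)\big)\big|\ge\mu p_j\qquad\text{for all }a\le a_j .
\]
\item \textbf{Processing.} A started job runs at all times in $[t_j,c_j)\setminus B_j$ until it has received $p_j$ time units. A job that is not started never runs.
\item \textbf{Final test.} Job $j$ is \emph{accepted} if it is started and
\[
|I_j(a)\setminus B_j|\ge p_j\qquad\text{for all }a\le a_j .
\]
Otherwise it is rejected.
\end{enumerate}

By induction on priority, the schedule up to time $t$ depends only on the jobs that have arrived by time $t$. So the rule is online, and the decision for $j$ is known at time $c_j$. Taking $a=a_j$ in the final test shows that an accepted job receives $p_j$ time units by time $c_j$.

\subsection{Monotonicity}

\begin{claim}\label{cl:mono}
The admission rule is monotone. The critical value of job $j$ is known at time $c_j$.
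\end{claim}

\begin{proof}
Let $\tau_j$ dominate $\tau'_j$, and use primes for quantities under the report $\tau'_j$. The jobs with priority over $j$ under $\tau_j$ form an initial segment of those with priority over $j$ under $\tau'_j$. The schedule of this segment does not depend on $j$, so $B_j\subseteq B'_j$. Together with $a_j\le a'_j$ this gives $t_j\le t'_j$.

Every $a\le a_j$ satisfies $a\le a'_j$ and $I_j(a)\supseteq I'_j(a)$. Also $p_j\le p'_j$. So each inequality tested under $\tau_j$ follows from the corresponding inequality under $\tau'_j$.

The time $c_j$ does not depend on $v_j$. The decision for every alternative value is therefore determined by the jobs that arrive by time $c_j$.
\end{proof}

\subsection{Rejected Jobs}

\begin{claim}\label{cl:struct}
\begin{enumerate}
\item[(a)] At every time in $B_j\cap[t_j,\infty)$, the running job has a strictly higher level than $j$.
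\item[(b)] Every rejected job $j$ has a test interval $I$, called its \emph{witness}, with $|I\setminus B_j|<\mu p_j$.
\item[(c)] Let $j$ be started and rejected. Some test interval $I$ contains $t_j$ and has $|I\setminus B_j|<p_j$. Moreover, there is an interval $J_j=[t_j,e_j)$ with
\[
|J_j|\le\mu p_j\qquad\text{and}\qquad|J_j\cap B_j|\ge(\mu-1)p_j .
\]
These intervals $J_j$ are pairwise disjoint for jobs of the same level.
\end{enumerate}
\end{claim}

\begin{proof}
Let $i$ have the same level as $j$ and higher priority. Then $a_i\le a_j$ and $B_i\subseteq B_j$, so $t_i\le t_j$ and $t_j\notin B_i$. If $i$ ran at any time $t\ge t_j$, it would also run at time $t_j$. This contradicts $t_j\notin B_j$ and proves (a). Part (b) holds whichever test fails.

For (c), let $I=[a,e)$ be an interval on which the final test fails. Since the start test holds on $I$,
\[
|I\cap B_j\cap[t_j,\infty)|>(\mu-1)p_j .
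\]
In particular $t_j\in I$. Put $e_j=\min\{e,\,t_j+\mu p_j\}$. If $e_j=e$, the last inequality is the required bound. Otherwise the bound follows from $|J_j|=\mu p_j$ and $|J_j\setminus B_j|<p_j$.

Finally, let $i$ be another started and rejected job of the same level, with higher priority. Job $i$ is unfinished throughout $J_i$, and $e_i\le c_i$. So the simulator spends all of $J_i$ on $i$ or on jobs of still higher priority, and $J_i\subseteq B_j$. As $t_j\ge t_i$ and $t_j\notin B_j$, we get $t_j\ge e_i$.
\end{proof}

\begin{claim}\label{cl:opt}
Let $Z$ be a set of rejected jobs that the optimal schedule completes. If the witness $I$ of each job in $Z$ satisfies $|I\setminus T|\le\delta|I|$, where $\delta<1$, then
\[
\sum_{j\in Z}p_j\le\frac{C}{\alpha V}\cdot\frac{1+\delta}{1-\delta}\,|T| .
\]
\end{claim}

\begin{proof}
Stretching $I_j(a)$ by $1/\alpha$ gives $[a,d_j)$, which contains $[a_j,d_j)$. Lemma~\ref{lem:cover}(b) therefore bounds the length of the union of the windows of $Z$. The optimal schedule performs $V\sum_{j\in Z}p_j$ units of work inside this union, using $C$ servers.
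\end{proof}

\subsection{Competitive Ratio}

Fix $\gamma>1$. The \emph{class} of job $j$ is $\ell_j=\lfloor\log_\gamma(v_j/p_j)\rfloor$. Let $T_\ell$ be the set of times at which the simulator runs a job of class at least $\ell$. In this section $\ALG$ is the total value of the accepted jobs.

When the slackness is small we refine the classes. Define the \emph{effective size} of $j$ by
\[
x_j=\min\big\{v_j/\gamma^{\ell_j},\ \alpha(d_j-a_j)\big\},
\]
and note that $x_j\ge p_j$. The \emph{refined level} of $j$ is the pair $(\ell_j,k_j)$, where $k_j=\lfloor\log_2x_j\rfloor$. Pairs are ordered lexicographically. Passing to a dominating type either raises the class, or keeps the class and does not decrease $x_j$. So this is a valid level function. Ranking a class by true size would not be, since it would reward overstating the size.

\begin{theorem}\label{thm:simsmall}
Let $0<\eta\le1/2$, $\mu=1+\eta$, $\sigma=1+2\eta$ and $\gamma=96/\eta$. With refined levels,
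\[
\OPT\le\left(1+O\Big(\frac{C}{\alpha V\eta}\Big)\right)\ALG .
\]
\end{theorem}

For each class $\ell$, define a measure $\nu_\ell$ by
\[
\nu_\ell(X)=\frac{|X\cap T_{\ell+1}|}{\eta}+\sum_{\substack{j\text{ accepted},\ \ell_j=\ell\\ t_j\in X}}x_j .
\]
Call an interval $I$ \emph{heavy} if $\nu_\ell(I)\ge|I|/24>0$. Let $H_\ell$ be the union of the heavy intervals. The next claim says that all work in class $\ell$, including wasted work, lies well inside $H_\ell$.

\begin{claim}\label{cl:heavy}
If a job of level $(\ell,k)$ runs at time $t$, then $[t-8\cdot2^k,\,t+8\cdot2^k]\subseteq H_\ell$.
\end{claim}

\begin{proof}
We use downward induction on $k$. Let $j$ be the job running at time $t$, and put $u=2^k$ and $N=[t-8u,t+8u]$. If a job of level $(\ell,k')$ with $k'>k$ runs at some time in $N$, then the interval given for it by induction contains $N$. So assume that there is no such job. Then every time in $N$ at which a job of level above $(\ell,k)$ runs belongs to $T_{\ell+1}$. We show that $N$ is heavy. Suppose instead that $\nu_\ell(N)<2u/3$.

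Let $W$ be the set of jobs of level $(\ell,k)$ that run at some time in $[t-4u,t+u]$. Take $i\in W$, running at such a time $t'$. We have $p_i\le x_i<2u$. By Claim~\ref{cl:struct}(a), the simulator spends $[t_i,t']$ on $i$ and on jobs of higher level. If $t_i<t'-3u$, then more than $u$ time units of $[t'-3u,t']\subseteq N$ lie in $T_{\ell+1}$, contrary to the bound on $\nu_\ell(N)$. Hence $t_i\in[t'-3u,t']$.

If $i$ were accepted, we would have $\nu_\ell(N)\ge x_i\ge u$. So $i$ is started and rejected. Since $\mu p_i<3u$, the interval $J_i$ lies in $N$. By Claim~\ref{cl:struct}(a) and (c), it contains at least $\eta p_i$ time units of $T_{\ell+1}$. The intervals $J_i$ are disjoint, so
\[
\sum_{i\in W}p_i\le\frac{|N\cap T_{\ell+1}|}{\eta}\le\nu_\ell(N).
\]

Job $j$ belongs to $W$, so it is started and rejected, and $t_j\in[t-3u,t]$. By Claim~\ref{cl:struct}(c), it has a test interval $I\ni t_j$ with $|I\setminus B_j|<p_j$. Since $|I|\ge x_j\ge u$, we can choose an interval $I'\subseteq I$ of length $u$ containing $t_j$. Then $I'\subseteq[t-4u,t+u]$. Each time in $I'\cap B_j$ either lies in $T_{\ell+1}$ or is used by a job of $W\setminus\{j\}$. Therefore
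\[
u=|I'|\le\sum_{i\in W}p_i+|N\cap T_{\ell+1}|\le(1+\eta)\,\nu_\ell(N)<u ,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simsmall}]
Each interval of $T_{\ell+1}$ is heavy. With Claim~\ref{cl:heavy} this gives $T_\ell\subseteq H_\ell$ for every $\ell$. Let $X_\ell$ be the sum of $x_j$ over the accepted jobs of class $\ell$. By Lemma~\ref{lem:cover}(a),
\[
|H_\ell|\le48\big(X_\ell+|T_{\ell+1}|/\eta\big)\le48X_\ell+\frac\gamma2\,|H_{\ell+1}| .
\]
The sum $\Gamma=\sum_{\ell\in\mathbb Z}\gamma^\ell|H_\ell|$ is finite, because $|H_\ell|$ is bounded and vanishes for large $\ell$. Also $\gamma^{\ell_j}x_j\le v_j$ for each job. Multiplying by $\gamma^\ell$ and summing gives $\Gamma\le48\,\ALG+\Gamma/2$. Thus $\Gamma\le96\,\ALG$.

Next let $j$ be a rejected job of class $\ell$, with witness $I$. We show that $|I\setminus H_\ell|\le|I|/2$. There are three cases.
\begin{itemize}
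\item Suppose $I\cap B_j\subseteq T_{\ell+1}$. Then $|I\cap T_{\ell+1}|\ge(1-\mu/\sigma)|I|\ge\eta|I|/2$, so $I$ is heavy.
\item Suppose $|I|>8\cdot2^{k_j}$. Then $|I|>4p_j>2\mu p_j$. Since $B_j\subseteq T_\ell\subseteq H_\ell$, we get $|I\setminus H_\ell|<\mu p_j<|I|/2$.
\item In the remaining case, $|I|\le8\cdot2^{k_j}$ and a job of level $(\ell,k)$ with $k\ge k_j$ runs during $I$. Then $I\subseteq H_\ell$ by Claim~\ref{cl:heavy}.
\end{itemize}
A job of class $\ell$ has $v_j<\gamma^{\ell+1}p_j$. Applying Claim~\ref{cl:opt} to each class, with $T=H_\ell$ and $\delta=1/2$, yields
\[
\OPT\le\ALG+\sum_\ell\gamma^{\ell+1}\,\frac{3C}{\alpha V}\,|H_\ell|
\le\Big(1+\frac{3\cdot96^2\,C}{\alpha V\eta}\Big)\ALG .\qedhere
\]
\end{proof}

When the slackness is large, it is better to use the classes themselves as levels.

\begin{theorem}\label{thm:simlarge}
Let the level of a job be its class, and suppose that $K=(\gamma-1)(\mu-1)>1$. Then
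\[
\OPT\le\left(1+\frac{C}{\alpha V}\cdot\frac{\sigma+\mu}{\sigma-\mu}\cdot\frac{\gamma K}{K-1}\right)\ALG .
\]
\end{theorem}

\begin{proof}
Let $Y_\ell$ be the sum of $p_j$ over the accepted jobs of class $\ell$. By Claim~\ref{cl:struct}(a) and (c), the corresponding sum over the started and rejected jobs of class $\ell$ is at most $|T_{\ell+1}|/(\mu-1)$. Hence
\[
|T_\ell|-|T_{\ell+1}|\le Y_\ell+\frac{|T_{\ell+1}|}{\mu-1}.
\]
Multiply by $\gamma^\ell$ and sum. With $\Gamma=\sum_\ell\gamma^\ell|T_\ell|$ we obtain
\[
\Big(1-\frac1\gamma-\frac1{\gamma(\mu-1)}\Big)\Gamma\le\ALG,
\qquad\text{that is,}\qquad
(\gamma-1)\Gamma\le\frac{\gamma K}{K-1}\,\ALG .
\]

Let $Z_\ell$ be the set of rejected jobs of class at least $\ell$ that the optimal schedule completes. Their witnesses satisfy $|I\setminus T_\ell|\le(\mu/\sigma)|I|$. Also $v_j<\gamma^{\ell_j+1}p_j=\sum_{\ell\le\ell_j}(\gamma-1)\gamma^\ell p_j$. By Claim~\ref{cl:opt},
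\[
\OPT-\ALG\le\sum_\ell(\gamma-1)\gamma^\ell\sum_{j\in Z_\ell}p_j
\le\frac{C}{\alpha V}\cdot\frac{\sigma+\mu}{\sigma-\mu}\,(\gamma-1)\Gamma .\qedhere
\]
\end{proof}

\section{Committed Scheduling}\label{sec:commit}

We now show how the real servers complete what the simulator accepts. We then show that the slackness this requires is necessary.

\subsection{Reduction for Multiple Servers}

The reduction works for any online simulated schedule that switches jobs finitely often and gives each job $j$ at most $p_j$ time units, none of them before $a_j$.

\begin{theorem}\label{thm:follow}
Let $q,\xi\in(0,1)$ and $S=1+q+\dots+q^{C-1}$. There is an online schedule on $C$ unit-speed servers with the following property. If the simulator has run job $j$ for $p_j$ time units by time $f$, then the servers give $j$ at least $(1-\xi)Sp_j$ units of processing during
\[
\Big[a_j,\ f+\frac{q}{1-q}\,p_j\Big].
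\]
\end{theorem}

\begin{proof}
We first build a fractional schedule, which processes jobs at rates $y_j\in[0,1]$ with $\sum_jy_j\le C$. We round it at the end.

\emph{The invariant.} The \emph{backlog} $r_j(t)$ is $S$ times the time that $j$ has spent on the simulator, minus its fractional processing so far. The \emph{horizon} $h_j(t)$ is $0$ when $j$ arrives. It grows at rate $q/(1-q)$ while $j$ is on the simulator. At all other times it falls at rate $1$, stopping at $0$. Put
\[
\lambda_i=1-q^{C-i}\quad(1\le i\le C),\qquad\lambda_i=0\quad(i>C).
\]
For a set $A$ of jobs that have arrived, with horizons $h_{(1)}\ge h_{(2)}\ge\cdots$ at time $t$, define
\[
F_t(A)=\sum_i\lambda_ih_{(i)} .
\]
Equivalently, $F_t(A)=\int_0^\infty g(n_A(x))\,dx$, where $n_A(x)$ counts the jobs of $A$ with horizon above $x$, and $g(n)=\lambda_1+\dots+\lambda_n$. Since $g$ is nondecreasing and concave, $F_t$ is nondecreasing and submodular. So is $G(A)=\min\{|A|,C\}$. We maintain
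\begin{equation}\label{eq:inv}
r(t)\in P(F_t).
\end{equation}
An arrival adds a job with zero backlog and zero horizon, and so preserves~\eqref{eq:inv}.

\emph{Phases.} At the start $t$ of a phase, choose the largest $\Delta\in(0,1]$ with the following property. If the simulator continues its current activity, then all horizons are affine on $[t,t+\Delta]$, and one fixed ranking sorts them throughout. The phase ends at $t+\Delta$, or earlier if a job arrives or the simulator switches. While the simulator's activity is unchanged, each horizon reaches zero at most once and is overtaken at most once. So a bounded time interval contains finitely many phases.

Let $j^*$ be the job on the simulator, if there is one. Along the planned phase, each $F_t(A)$ is affine in time. Call its slope $F'(A)$. We claim that
\begin{equation}\label{eq:slope}
F'(A)+G(A)\ge S\cdot\mathbf 1[j^*\in A].
\end{equation}
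Every horizon has slope at least $-1$, and the horizon of $j^*$ has slope $-1+1/(1-q)$. If $j^*\notin A$, then
\[
F'(A)+G(A)\ge\sum_{i\le G(A)}(1-\lambda_i)\ge0 .
\]
If $j^*\in A$, let $m$ be the smaller of $C$ and the rank of $j^*$ in $A$. Then $m\le G(A)$, and the coefficient of the horizon of $j^*$ is $\lambda_m$. Thus
\[
F'(A)+G(A)\ge\sum_{i=1}^m(1-\lambda_i)+\frac{\lambda_m}{1-q}
=\sum_{i=C-m}^{C-1}q^i+\sum_{i=0}^{C-m-1}q^i=S .
\]
This proves~\eqref{eq:slope}.

Let $\chi$ be the unit vector of $j^*$, or $0$ if the simulator is idle. By \eqref{eq:inv} and~\eqref{eq:slope}, the vector $r(t)+\Delta S\chi$ lies in $P(F_{t+\Delta}+\Delta G)$. Theorem~\ref{thm:sum} gives
\[
r(t)+\Delta S\chi=r'+\Delta y,\qquad r'\in P(F_{t+\Delta}),\quad y\in P(G).
\]
We use the rates $y$ during the phase. They are legal because $y\in P(G)$. The backlog moves linearly from $r(t)$ toward $r'$, and each $F_t(A)$ is affine. Hence \eqref{eq:inv} holds throughout the phase, even if the phase is cut short.

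\emph{Completion.} Suppose that $j$ has had its $p_j$ time units on the simulator by time $f$. Then $h_j(f)\le qp_j/(1-q)$, and the horizon never grows again. So $h_j=0$ at time $f+qp_j/(1-q)$. At that time \eqref{eq:inv} with $A=\{j\}$ gives $r_j=0$. That is, $j$ has received $Sp_j$ units of fractional processing.

\emph{Rounding.} Divide the $n$-th phase into periods of length $\delta_n=2^{-n}\xi S\min_ip_i$, where the minimum is over the jobs that have arrived. In a full period, McNaughton's wrap-around rule~\cite{McN59} gives every job $j$ exactly $y_j\delta_n$ units on the $C$ servers, and never runs a job on two servers at once. At any time, a job has lost at most $\delta_n$ in phase $n$ to an incomplete period. The total loss of $j$ over the phases since its arrival is at most $\xi Sp_j$.
\end{proof}

If the schedule assigns a server to a job that is already complete or rejected, the server idles.

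\subsection{Reduction without Early Processing}

\begin{theorem}\label{thm:follow2}
Let $q,\xi\in(0,1)$ and $S'=q+q^2+\dots+q^C$. Suppose that the simulator runs each job $j$ only during $[a_j,c_j)$, where $c_j=d_j-q(d_j-a_j)$. There is an online schedule on $C$ servers that runs each job $j$ only during $[c_j,d_j]$. It gives $j$ at least $(1-\xi)S'p_j$ units of processing whenever the simulator has run $j$ for $p_j$ time units.
\end{theorem}

\begin{proof}
We repeat the previous proof with $S'$ in place of $S$ and the following changes. Call $j$ \emph{pending} during $[a_j,c_j)$ and \emph{decided} afterwards. Its horizon is $q(t-a_j)/(1-q)$ while it is pending, and $\max\{d_j-t,0\}$ once it is decided. The two expressions agree at time $c_j$. Let $\lambda_i=1-q^{C+1-i}$ for $i\le C+1$, and $\lambda_i=0$ for larger $i$. Let $G(A)$ be the smaller of $C$ and the number of decided jobs in $A$. Phases also end at the times $c_j$. The horizons are piecewise linear, so again a bounded interval contains finitely many phases. Rates in $P(G)$ are zero on pending jobs.

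It remains to check~\eqref{eq:slope}. At most $G(A)$ of the first $C$ ranks in $A$ are held by decided jobs, and a decided job at rank $i$ contributes at least $-\lambda_i$ to $F'(A)$. Pending jobs contribute nonnegative amounts. So $F'(A)+G(A)\ge0$ always. If $j^*\in A$, then $A$ contains a pending job. Let $m$ be the smaller of $C+1$ and the first rank held by a pending job. The ranks before $m$ are held by decided jobs, so
\[
F'(A)+G(A)\ge\sum_{i=1}^{m-1}(1-\lambda_i)+\frac{q\lambda_m}{1-q}
=\sum_{i=C+2-m}^{C}q^i+\sum_{i=1}^{C+1-m}q^i=S' .
\]
The invariant is therefore maintained, and $h_j(d_j)=0$ forces $r_j(d_j)=0$. The rounding is unchanged.
\end{proof}

\subsection{Impossibility Results}

Consider a deterministic $\beta$-responsive scheduler with finite competitive ratio $R$. Assume for now that $0<\beta<s$, and put $q=\beta/s$. Every job below has a window of exactly $s$ times its size.

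For $\theta\in(0,q)$, a \emph{$\theta$-chain} on $[t,d]$ consists of jobs $i=0,1,2,\dots$ with deadline $d$. Job $i$ arrives at time $d-\theta^i(d-t)$ and has size $\theta^i(d-t)/s$. Its value is $4R$ times the total value of the jobs released before it, or is any positive number if there are none.

Job $i$ must be decided by time $d-q\theta^i(d-t)$, strictly before job $i+1$ arrives. If no other job intervenes, the scheduler must accept it, since the instance could end there. The adversary can use any finite prefix of the chain, and the total size of the prefix tends to
\begin{equation}\label{eq:chain}
\frac{d-t}{s(1-\theta)} .
\end{equation}

\begin{theorem}\label{thm:lower}
Let $0<\beta<s$, $q=\beta/s$ and $\eps_0=s(1-q^C)-1$. If a deterministic $\beta$-responsive scheduler on $C$ servers has finite competitive ratio $R$, then $\eps_0>0$ and
\[
R\,\lceil\log_2(4R)\rceil\ge\frac{q^{C-1}(1-q)^2}{8\,\eps_0}.
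\]
\end{theorem}

\begin{proof}
Fix any $u>\max\{0,\ \eps_0/(s(1-q))\}$. Take $\theta<q$ close enough to $q$ that
\begin{equation}\label{eq:spare}
\frac{1-\theta^C}{1-\theta}-\frac1{s(1-\theta)}<u .
\end{equation}
Release jobs $0,\dots,C-1$ of a $\theta$-chain on $[0,1]$. Call job $C-1$ the \emph{pivot}, and scale the values so that it has value $1$. The earlier jobs are all accepted, and their total value is at most $1/(4R)$. Let $Q$ be the interval from the pivot's arrival to its latest decision time, so that $|Q|=\theta^{C-1}(1-q)$. During $Q$ we will release additional \emph{small} jobs.

The scheduler cannot both accept the pivot and spend $u$ units of processing on small jobs. If it did, we would continue the chain, forcing it to accept every further chain job. For $i<C$, at most $i$ servers can work before chain job $i$ arrives. So the total processing available in $[0,1]$ is at most $\sum_{i<C}\theta^i=(1-\theta^C)/(1-\theta)$. By \eqref{eq:chain} and~\eqref{eq:spare}, a long enough prefix of the chain could not be completed.

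Put $n=\lceil\log_2(4R)\rceil$ and $\Phi=|Q|/(4Runs)$. Suppose for contradiction that $\Phi\ge2$. Split $Q$ into $n$ equal rounds, and split each round into slots of length at most $u$. For each slot of round $r\in\{1,\dots,n\}$, release a small job whose window is that slot and whose value per unit size is $\Phi^{r-1}/(4Ru)$. The jobs of a full round $r$ can all be completed, and their total value is $\Phi^r$. Stop releasing small jobs at the end of the first slot by which the scheduler has spent at least $u$ units on them.

Suppose that we stop in round $r$. Then $\OPT\ge\Phi^{r-1}$, by the previous round or, if $r=1$, by the pivot. The scheduler has spent at most $2u$ units on small jobs. If it rejects the pivot and the instance ends, its value is at most
\[
\frac1{4R}+2u\cdot\frac{\Phi^{r-1}}{4Ru}<\frac{\Phi^{r-1}}{R}.
\]
So it must accept the pivot, which we have ruled out.

Hence we never stop, and the scheduler spends less than $u$ units on small jobs. End the instance after $Q$. Since $\Phi^n\ge4R\ge4$,
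\[
R\cdot\ALG\le\frac14+R+\frac{\Phi^{n-1}}4<\Phi^n\le\OPT ,
\]
which is again a contradiction.

Thus $\Phi<2$, that is, $Rn>|Q|/(8us)$. Letting $\theta\to q$ gives $Rn\ge q^{C-1}(1-q)/(8us)$. If $\eps_0\le0$, then $u$ can be arbitrarily small, which is impossible. So $\eps_0>0$, and letting $u$ decrease to $\eps_0/(s(1-q))$ gives the bound.
\end{proof}

On one server the logarithm can be removed. The nested construction below is in the spirit of the lower bound of~\cite{CEMSS20} for scheduling without commitments.

\begin{theorem}\label{thm:lower1}
Let $C=1$, $\beta\ge0$ and $s=\beta+1+\eps$ with $\eps>0$. Every deterministic $\beta$-responsive scheduler has competitive ratio at least $1/(40s(1+\beta)\eps)$.
\end{theorem}

\begin{proof}
Let the ratio $R$ be finite, and put $\zeta=5(1+\beta)\eps$. The claim is that $R\ge1/(8s\zeta)$, so we may assume $\zeta\le1/(4s)$.

Consider a job $j$ with $d_j-a_j=sD_j$ that the scheduler completes. Let $r$ be its remaining size at time $c=d_j-\beta D_j=a_j+(1+\eps)D_j$. If $\beta=0$, then $r=0$. Otherwise, replace all arrivals after time $c$ by a $\theta$-chain on $[c',d_j]$, with $c'>c$. The scheduler must complete both $j$ and the chain. Letting $c'\to c$ and $\theta\to q$ in~\eqref{eq:chain} gives
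\[
r+\frac{\beta D_j}{1+\eps}\le\beta D_j,\qquad\text{so}\qquad r\le\beta\eps D_j .
\]
Hence, if $j$ is completed, the server spends at most $(1+\beta)\eps D_j=\zeta D_j/5$ time units of $[a_j,c]$ away from $j$.

A job of \emph{depth} $i$ has size $\zeta^i$, value $2^{-i}$ and a window of length $s\zeta^i$. Call $j$ \emph{engaged} if it receives at least $D_j/4$ units by time $a_j+D_j/2$. By the previous paragraph, a job that is not engaged is not completed.

Release one job of depth $0$. It must be engaged, or the scheduler could end with no value. Once a job $j$ of depth $i$ is found to be engaged, release jobs of depth $i+1$ with consecutive disjoint windows inside $[a_j+D_j/2,\,a_j+D_j]$. There is room for $M=\lfloor1/(2s\zeta)\rfloor\ge1/(4s\zeta)$ of them. If one of them is engaged, it takes at least $\zeta D_j/4$ time units away from $j$, so $j$ is not completed. In that case we release no more jobs of depth $i+1$, and we repeat the construction inside the newly engaged job.

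At every stage, only the most recent engaged job can be completed. If its depth $i$ satisfied $2^i>R$, we could end the instance with $\ALG\le2^{-i}$ and $\OPT\ge1$, a contradiction. So for some $i$, none of the $M$ jobs of depth $i+1$ is engaged. Then $\ALG\le2^{-i}$ and $\OPT\ge M2^{-i-1}$, which gives $R\ge M/2\ge1/(8s\zeta)$.
\end{proof}

\section{Truthful Committed Scheduling}

The mechanism combines the two components. It runs the admission rule with speed $V=(1-\xi)S$, follows the simulator as in Theorem~\ref{thm:follow}, and charges critical values. Any work done on a rejected job is discarded.

\begin{claim}\label{cl:compose}
Suppose that \eqref{eq:slack} holds, that $\alpha\le1-\omega$, and that
\begin{equation}\label{eq:lag}
(1-\alpha)s\ge\frac{q}{(1-q)V}.
\end{equation}
Then the mechanism completes every accepted job, and it is truthful and $\omega$-prompt.
\end{claim}

\begin{proof}
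An accepted job $j$ finishes on the simulator by time $c_j$. By Theorem~\ref{thm:follow}, it receives $(1-\xi)Sp_j=D_j$ units of real processing by time
\[
c_j+\frac{qD_j}{(1-q)V}\le c_j+(1-\alpha)sD_j\le d_j .
\]
Truthfulness now follows from Claim~\ref{cl:mono} and Lemma~\ref{lem:truth}. The decision and the payment are known at time $c_j\le d_j-\omega(d_j-a_j)$.
\end{proof}

It remains to choose the parameters. Write $y=q^C$. From $1-q\le\ln(1/q)$ and $y\ln(1/y)\le1-y$ we get
\begin{equation}\label{eq:speed}
\frac CS=\frac{C(1-q)}{1-y}\le\frac{\ln(1/y)}{1-y}\le1+\ln\frac1y .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prompt}]
Choose $q\in(\omega,1)$ and $\xi$ so that
\[
s(1-q^C)=1+\eps/2,\qquad(1-\xi)(1+\eps/2)=1+\eps/4 .
\]
This is possible because $s(1-\omega^C)\ge1+\eps$. Put $\kappa=1/(1+\eps/4)$, so that $(1-q)Vs=1/\kappa$. Let
\[
\alpha=\min\{1-\omega,\ 1-q\kappa\}.
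\]
Then \eqref{eq:lag} holds and $\alpha\ge1-q$. Consequently
\[
\sigma_0:=\alpha sV=\frac{\alpha}{(1-q)\kappa}\ge1+\frac\eps4 .
\]
We use the admission rule of Theorem~\ref{thm:simsmall} with $\eta=\frac12\min\{1,\sigma_0-1\}$. Then \eqref{eq:slack} holds and Claim~\ref{cl:compose} applies. The competitive ratio is $1+O(C/(\alpha V\eta))$.

We next bound $\alpha\eta$. If $\alpha=1-\omega$, then $\alpha\eta\ge(1-\omega)\eps/8$. If $\alpha=1-q\kappa$, then $\alpha\ge1-\kappa\ge\eps/5$, and
\[
\alpha(\sigma_0-1)\ge(1-q)\kappa\,(\sigma_0-1)=\alpha-(1-q)\kappa=1-\kappa\ge\eps/5 .
\]
In both cases $\alpha\eta\ge(1-\omega)\eps/10$.

Finally, $s\ge1+\eps$ gives $q^C=1-(1+\eps/2)/s\ge\eps/4$. By \eqref{eq:speed} and $S\ge1$, we have $C/S\le\min\{C,\,1+\ln(4/\eps)\}$. Since $V\ge5S/6$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Choose $q$, $\xi$ and $\alpha$ so that
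\[
1-q^C=\xi=z^{-1/2},\qquad\alpha=(1-\omega)(1-2z^{-1/2}).
\]
Condition~\eqref{eq:lag} holds because
\[
(1-\alpha)s\ge2z^{1/2}\ge\frac{q}{(1-\xi)(1-q^C)}=\frac{q}{(1-q)V}.
\]
Also $\alpha sV\ge z(1-2z^{-1/2})(1-z^{-1/2})\ge z/2$. So we may use Theorem~\ref{thm:simlarge} with $\sigma=z/2$, $\mu=z^{2/3}$ and $\gamma=1+z^{-1/3}$. For $z\ge100$ we have $\mu<\sigma/2$ and $K>4$.

By~\eqref{eq:speed}, $C/V=1+O(z^{-1/2})$. Each of $(1-\omega)/\alpha$, $(\sigma+\mu)/(\sigma-\mu)$ and $\gamma K/(K-1)$ is $1+O(z^{-1/3})$. Claim~\ref{cl:compose} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nep}]
Take $q=\omega$, $\alpha=1-\omega$ and $V=(1-\xi)S'$. Then $\alpha sV=(1-\xi)s\omega(1-\omega^C)$, and we choose $\xi$ so that this equals $1+\eps/2$. Use Theorem~\ref{thm:simsmall} with $\eta=\eps/4$, and use Theorem~\ref{thm:follow2} in place of Theorem~\ref{thm:follow}. Every accepted job is processed only after its decision time $c_j$, and it is completed by $d_j$. Truthfulness and promptness follow as in Claim~\ref{cl:compose}. Since $\alpha V\ge1/s$, the ratio is $O(Cs/\eps)$.
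\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\[
\varphi(s)=s\big(1-(\beta/s)^C\big)-1=s-1-\beta^C/s^{C-1}.
\]
This function is smooth, has derivative at least $1$, and vanishes at $s^*>\beta$. In particular $\varphi(s^*+\eps)=\Theta(\eps)$ as $\eps\to0$.

For $\beta<s\le s^*$, part 1 is Theorem~\ref{thm:lower}. For $s\le\beta$, a $\beta$-responsive scheduler is also $\beta'$-responsive for every $\beta'<s$. We apply Theorem~\ref{thm:lower} with $\beta'$ so close to $s$ that $s(1-(\beta'/s)^C)\le1$.

Part 2 is Theorem~\ref{thm:prompt} with $\omega=\beta/s$, since $1-\omega\ge1-\beta/s^*>0$.

For part 3, note that $\beta/s$ tends to $\beta/s^*\in(0,1)$. Theorem~\ref{thm:lower} then gives $R\log(4R)=\Omega(1/\eps)$, and so $R=\Omega(1/(\eps\log(1/\eps)))$. The bound for $C=1$ is Theorem~\ref{thm:lower1}.
\end{proof}

\section{Conclusion}

For deterministic schedulers, commitment is possible exactly when $s^{C-1}(s-1)>\beta^C$. The range does not shrink if we also demand truthfulness in all four parameters and a decision within a fixed fraction of every window.

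Several questions remain. For $C\ge2$ our bounds near the threshold differ by a factor of $\log(1/\eps)$, and we do not know which is tight. We also do not know whether a deterministic truthful mechanism can have a limiting ratio below $2$. Finally, our multi-server schedules migrate jobs, and we have not tried to limit the number of preemptions. It would be useful to find the slackness threshold when migration is forbidden.

\end{document}
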